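\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nin}{\noindent}

\title{Sharp conditions for consistent estimation\\ in Hilbertian linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\nin
We determine when the principal components estimator of a regression operator between Hilbert spaces is consistent. Suppose that the data are $L^p$--$m$--approximable and that the components with empirical eigenvalue at least $1/m_n$ are retained. Then the estimator is strongly consistent for all compact operators and all spectra if and only if $m_n\to\infty$ and $m_n=O(n^{\min\{1/2,\,1-2/p\}})$. For martingale difference errors, a data-driven threshold gives strong consistency under ergodicity and second moments alone. For errors that are only orthogonal to the regressors, no estimator of any kind achieves this.
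\end{abstract}

\section{Introduction}

Suppose that we observe pairs $(X_k,Y_k)$ which satisfy
\begin{equation}\label{eq:model}
Y_k=\Psi(X_k)+\varepsilon_k,\quad 1\le k\le n,
\end{equation}
with an unknown bounded linear operator $\Psi$ from a Hilbert space $H_1$ into a Hilbert space $H_2$. Functional regression with scalar or functional response is of this form, and so is the autoregressive Hilbertian model of Bosq~\cite{b00}. The standard estimator $\hat\Psi_K$ regresses the responses on the first $K$ empirical principal components (PC) of the regressors.

H\"ormann and Kidzi\'nski~\cite{hk15} asked how little must be assumed for this estimator to be consistent. Their main theorem gives convergence in probability, in operator norm, for $L^4$--$m$--approximable data. It requires that $\Psi$ is Hilbert--Schmidt and that the covariance operator of $X_k$ has distinct eigenvalues. Their $K$ is chosen so that the retained empirical eigenvalues and their spacings are at least $1/m_n$, where $m_n=o(n^{1/6})$. They also explain why they could not work with ergodicity and second moments alone. The present paper gives necessary and sufficient conditions in this problem. Its contributions are the following.\medskip

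\nin
(i) Under the same assumptions on moments and dependence, the estimator converges \emph{almost surely} for \emph{every compact} $\Psi$ and \emph{every spectrum}, provided that $m_n\to\infty$ and $m_n=O(\sqrt n)$. No larger range is possible, even for weak consistency with bounded i.i.d.\ data. The endpoint $m_n=\sqrt n$ is included and no logarithmic factor is lost, although the empirical covariances fluctuate at the larger scale of the law of the iterated logarithm. With $p\in(2,4)$ moments the exact range is $m_n=O(n^{1-2/p})$.\medskip

\nin
(ii) If the errors are martingale differences, then ergodicity and second moments do suffice. No deterministic threshold works in this generality, but a simple correction computed from the regressors does.\medskip

\nin
(iii) The remaining hypotheses are needed by \emph{every} estimator. With errors that are only orthogonal to the regressors, consistent estimation is impossible both for i.i.d.\ data with two moments and for bounded ergodic data. It is also impossible if compactness is dropped.\medskip

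Section~\ref{s:main} contains the assumptions, a discussion of earlier work and the results. Section~\ref{s:conclusion} concludes, and all proofs are in Section~\ref{s:proofs}.

\section{Estimation of $\Psi$}\label{s:main}

\subsection{Notation}

The spaces $H_1$ and $H_2$ are real and separable, with $\dim H_1=\infty$ and $H_2\ne\{0\}$. Norms of vectors are written $\|\cdot\|$, the operator norm is $\|\cdot\|_\cL$ and the Hilbert--Schmidt norm is $\|\cdot\|_\cS$. We put $x\otimes y(v)=\ip{x}{v}y$, so that $\|x\otimes y\|_\cS=\|x\|\|y\|$. The essential norm
$$
\|\Psi\|_\ess=\inf\{\|\Psi-\Phi\|_\cL:\ \Phi\text{ has finite rank}\}
$$
vanishes exactly when $\Psi$ is compact. For a random element $V$ we write $\nu_p(V)=(E\|V\|^p)^{1/p}$, using the Hilbert--Schmidt norm if $V$ is an operator.

\subsection{Setup}

Our standing assumption is the following.\medskip

\nin
{\bf (S):} {\em $\Psi$ is bounded. The sequence $\{(X_k,\varepsilon_k)\}_{k\in\mathbb Z}$ is strictly stationary and ergodic with finite second moments, $E[X_0\otimes\varepsilon_0]=0$, and $C=E[X_0\otimes X_0]$ is injective.}\medskip

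Injectivity only serves to identify $\Psi$. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of $C$, and let $\{v_j\}$ be a corresponding orthonormal basis of eigenvectors. Ties are allowed.

\begin{defi}[H\"ormann and Kokoszka~\cite{hk10}]
Let $\{\delta_k\}$ be i.i.d., let $\{\delta_k'\}$ be an independent copy, and let
\begin{equation}\label{eq:shift}
W_k=g(\delta_k,\delta_{k-1},\dots)
\end{equation}
for a measurable Hilbert space valued $g$. Put $W_0^{(m)}=g(\delta_0,\dots,\delta_{-m+1},\delta'_{-m},\delta'_{-m-1},\dots)$ and $\theta_p(m)=\nu_p(W_0-W_0^{(m)})$. We call $\{W_k\}$ $L^p$--$m$--approximable if $\nu_p(W_0)<\infty$ and $\sum_{m\ge1}\theta_p(m)<\infty$.
\end{defi}

We use one of two further assumptions. In the first, $2\le p<\infty$.\medskip

\nin
{\bf (A$_p$):} {\em {\bf (S)} holds and $W_k=(X_k,\varepsilon_k)$ is $L^p$--$m$--approximable.}\medskip

\nin
{\bf (M):} {\em {\bf (S)} holds and $E[\varepsilon_k\mid\cG_k]=0$, where $\cG_k=\sigma(X_k,\ X_i,\varepsilon_i:\ i<k)$.}\medskip

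The setting of \cite{hk15} is {\bf (A$_4$)} together with zero means and white noise errors. We need neither of these two additions. In particular, an intercept can be included by using the regressors $(1,X_k)\in\mathbb R\oplus H_1$.

\subsection{The estimator}

Let
$$
\hat C=\frac1n\sum_{k=1}^nX_k\otimes X_k,\qquad
\hat\Delta=\frac1n\sum_{k=1}^nX_k\otimes Y_k,\qquad
\hat\Lambda=\frac1n\sum_{k=1}^nX_k\otimes\varepsilon_k .
$$
Let $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be the eigenvalues of $\hat C$ and let $\hat v_j$ be orthonormal eigenvectors, chosen in any way if there are ties. For $\hat\lambda_K>0$ set
$$
Q_K=\sum_{j=1}^K\hat\lambda_j^{-1}\hat v_j\otimes\hat v_j,\qquad
\hat P_K=\sum_{j=1}^K\hat v_j\otimes\hat v_j,\qquad
\hat\Psi_K=\hat\Delta Q_K,
$$
with $\hat\Psi_0=0$. Given a deterministic sequence $m_n>0$, the threshold rule retains
$$
B_n=\#\{j:\hat\lambda_j\ge1/m_n\}
$$
components. Since $\hat\Delta=\Psi\hat C+\hat\Lambda$, we have
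\begin{equation}\label{eq:dec}
\hat\Psi_K-\Psi=\hat\Lambda Q_K-\Psi(I-\hat P_K).
\end{equation}
This identity is standard in spectral regularization (see Engl et al.~\cite{ehn}), and it is used in \cite{hk15} for the prediction problem. With four moments, the bound $\|\hat\Lambda Q_{B_n}\|_\cS\le m_n\|\hat\Lambda\|_\cS$ leads quickly to the condition $m_n=o(\sqrt n)$ for convergence in probability. That condition is known. It gives consistent prediction in \cite[Theorem~2]{hk15} and in H\"ormann, Kuenzer and Rice~\cite[Section~3]{hkr}. Johannes~\cite[Proposition~3.1]{joh} obtains mean square consistency of the slope under the same condition, for i.i.d.\ data, scalar responses and a known eigenbasis. The bound cannot give almost sure convergence at $m_n=\sqrt n$, because $\limsup\sqrt n\|\hat\Lambda\|_\cS=\infty$ a.s.\ in every nondegenerate i.i.d.\ model.

Strong consistency in the autoregressive model was proved by Bosq~\cite[Theorem~8.7]{b00} for Hilbert--Schmidt operators, under conditions on the eigenvalues and their spacings. Much recent work concerns rates of convergence, which require regularity of $\Psi$ relative to $C$. See Caponera and Panaretos~\cite{cp} and Mas and Roche~\cite{mr} for Tikhonov type estimators in the autoregressive model, Mollenhauer, M\"ucke and Sullivan~\cite{mms} for general spectral methods, and Mollenhauer et al.~\cite{mmmg} for heavy-tailed noise. We impose no such regularity.

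\subsection{Consistency results}

Put
$$
\kappa_p=\min\{1/2,\ 1-2/p\}.
$$

\begin{thm}\label{thm:main}
Let {\bf (A$_p$)} hold for some $p>2$. Let $K_n$ be any random sequence such that, almost surely,
\begin{equation}\label{eq:K}
K_n\to\infty\quad\text{and}\quad\liminf_{n\to\infty}n^{\kappa_p}\hat\lambda_{K_n}>0.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(a)] $\|\hat\Psi_{K_n}-\Psi\|_\cL\to\|\Psi\|_\ess$ a.s. Hence $\hat\Psi_{K_n}$ is strongly consistent if and only if $\Psi$ is compact.
\item[(b)] If $\Psi$ is Hilbert--Schmidt, then $\|\hat\Psi_{K_n}-\Psi\|_\cS\to0$ a.s.
\item[(c)] With probability one, $\hat\Psi_{K_n}(x)\to\Psi(x)$ for all $x\in H_1$. Moreover, $\|\hat\Psi_{K_n}(X_n^*)-\Psi(X_n^*)\|\to0$ in probability for any random elements $X_n^*$ distributed as $X_0$.
\end{enumerate}
\end{thm}

Under {\bf (S)} we have $\hat\lambda_j\to\lambda_j>0$ a.s.\ for each $j$. Thus \eqref{eq:K} holds for $K_n=B_n$ whenever $m_n\to\infty$ and $m_n=O(n^{\kappa_p})$. It also holds for every smaller $K_n$ which tends to infinity a.s. The rule of \cite[Theorem~1]{hk15} is of this kind when the eigenvalues are distinct, so that theorem is a special case. For $p=4$, cross-validation is covered as well, if it is restricted to the values of $K$ between the two $B_n$ that belong to $m_n=\log n$ and $m_n=\sqrt n$.

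The range of $m_n$ is exact.

\begin{thm}\label{thm:iff}
For $p\ge2$ and a deterministic sequence $m_n>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $m_n\to\infty$ and $m_n=O(n^{\kappa_p})$.
\item[(ii)] $\|\hat\Psi_{B_n}-\Psi\|_\cL\to0$ a.s.\ in every model which satisfies {\bf (A$_p$)} and has compact $\Psi$.
\item[(iii)] $\|\hat\Psi_{B_n}-\Psi\|_\cL\to0$ in probability in every model in which the $(X_k,\varepsilon_k)$ are centered and i.i.d.\ with $p$ moments, $E[\varepsilon_0\mid X_0]=0$, $C$ is injective and $\Psi$ has rank at most one.
\end{enumerate}
\end{thm}

For $p=2$ no sequence satisfies (i). Since the models in (iii) satisfy {\bf (M)}, every deterministic threshold fails somewhere under {\bf (M)}. The remedy is to raise the threshold when the sample contains unusually large regressors.\medskip

\nin
{\bf (K$'$):} {\em Let $m_n\to\infty$ with $m_n=O(n^{1/5})$. Define $K_n=\#\{j:\hat\lambda_j\ge\max(1/m_n,\sqrt{r_n})\}$, where}
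$$
r_n=\frac1n\sum_{k=1}^n\|X_k\|^2\,\ind\{\|X_k\|>k^{1/4}\}.
$$

\begin{thm}\label{thm:md}
Under {\bf (M)} and {\bf (K$'$)}, statements (a)--(c) of Theorem~\ref{thm:main} hold.
\end{thm}

\begin{rmk}
The proof shows that $r_n\to0$ a.s.\ under {\bf (S)}. Hence {\bf (K$'$)} with $m_n=\log(n+1)$ also satisfies \eqref{eq:K} for every $p>2$. This single estimator is therefore strongly consistent for all compact $\Psi$, under {\bf (M)} and under each {\bf (A$_p$)} with $p>2$. One need not know which assumption holds.
\end{rmk}

It remains to see whether a different method could do better. By an estimator we mean any operator valued function $\tilde\Psi_n$ of the first $n$ observations. The observations in our examples take countably many values, so measurability is not an issue.

\begin{thm}\label{thm:no}
Let $\{\tilde\Psi_n\}$ be any sequence of estimators.
\begin{enumerate}
\item[(a)] There is a model satisfying {\bf (A$_2$)}, with centered i.i.d.\ pairs $(X_k,\varepsilon_k)$ and $\Psi$ of rank at most one, in which $\|\tilde\Psi_n-\Psi\|_\cL$ does not tend to $0$ in probability.
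\item[(b)] The same failure occurs in a model satisfying {\bf (S)} in which $\Psi$ has rank at most one, $\{\varepsilon_k\}$ is white noise, and the pairs $(X_k,\varepsilon_k)$ are centered, bounded and of the form \eqref{eq:shift}, with $\theta_p(m)\to0$ for every $p$.
\item[(c)] If $\dim H_2=\infty$, there is a model satisfying {\bf (S)} with bounded i.i.d.\ regressors and $\varepsilon_k=0$ in which $\|\tilde\Psi_n-\Psi\|_\cL\ge\|\Psi\|_\ess=1$ a.s.\ for all $n$.
\end{enumerate}
\end{thm}

Thus in Theorem~\ref{thm:main} the condition $p>2$ cannot be relaxed to $p=2$, summability of $\theta_p(m)$ cannot be relaxed to $\theta_p(m)\to0$, and the limit $\|\Psi\|_\ess$ cannot in general be improved. In Theorem~\ref{thm:md} the martingale property cannot be replaced by orthogonality.

Parts (a) and (b) are related to Bakushinskii's theorem~\cite{bak} that an ill-posed problem cannot be regularized without knowledge of the noise level; see Becker~\cite{becker} for statistical versions. Our proof hides mass in rare events, an idea of Bahadur and Savage~\cite{bs}. It defeats the estimator along a subsequence, in the spirit of the negative results of Adams and Nobel~\cite{an} and Nobel~\cite{nobel} on nonparametric estimation from ergodic processes.

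\subsection{Application to functional time series}

Let $H_1=H_2$ and assume that $\|\Psi^j\|_\cL<1$ for some $j$. Let $\{\zeta_k\}$ be a stationary ergodic martingale difference sequence with finite second moments. Then $X_k=\sum_{j\ge0}\Psi^j(\zeta_{k-j})$ solves the ARH(1) equation $X_{k+1}=\Psi(X_k)+\zeta_{k+1}$. This is model \eqref{eq:model} with $Y_k=X_{k+1}$ and $\varepsilon_k=\zeta_{k+1}$. If $C$ is injective, then {\bf (M)} holds. If in addition the $\zeta_k$ are i.i.d.\ with $p$ moments, then {\bf (A$_p$)} holds with $\delta_k=\zeta_{k+1}$, because $\theta_p(m)$ decays geometrically.

\begin{cor}
Suppose that in this ARH(1) model $C$ is injective and $\Psi$ is compact. Then $\|\hat\Psi_{K_n}-\Psi\|_\cL\to0$ a.s.\ for the rule {\bf (K$'$)}. If the innovations are i.i.d.\ with $p>2$ moments, the same is true for $K_n=B_n$ whenever $m_n\to\infty$ and $m_n=O(n^{\kappa_p})$.
\end{cor}

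\section{Conclusion}\label{s:conclusion}

The PC estimator needs no assumption on the spectrum of $C$, and compactness is the exact condition on $\Psi$. The admissible deterministic thresholds depend only on the number of moments, and they are the same for weak and for strong consistency. Ergodicity and two moments are enough for martingale difference errors, and are not enough for orthogonal errors. These statements concern estimation of $\Psi$ over whole classes of models. A particular model, or the easier goal of prediction, may allow a larger $m_n$. We do not claim that the exponents in {\bf (K$'$)} are optimal.

\section{Proofs}\label{s:proofs}

The letter $a$ denotes a finite constant which may depend on the model and may change from line to line. We write $Z_i=X_i\otimes\varepsilon_i$ and $S_n=\sum_{i=1}^nZ_i=n\hat\Lambda$.

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma reduces everything to the noise term in \eqref{eq:dec}.

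\begin{lem}\label{lem:red}
Assume {\bf (S)}. If $K_n\to\infty$ and $\|\hat\Lambda Q_{K_n}\|_\cS\to0$ a.s., then (a)--(c) of Theorem~\ref{thm:main} hold.
\end{lem}

\begin{proof}
The ergodic theorem in Hilbert space gives $\|\hat C-C\|_\cS\to0$ a.s., and Weyl's inequality gives $|\hat\lambda_j-\lambda_j|\le\|\hat C-C\|_\cL$. For $R_n=I-\hat P_{K_n}$ we thus have
$$
\|R_nC\|_\cL\le\hat\lambda_{K_n+1}+\|\hat C-C\|_\cL\le\lambda_{K_n+1}+2\|\hat C-C\|_\cL\to0\quad\text{a.s.}
$$
The range of $C$ is dense and $\|R_n\|_\cL\le1$. Therefore, with probability one, $R_nx\to0$ for all $x$. By \eqref{eq:dec} this proves the first part of (c).

If $\Phi=\sum_ix_i\otimes y_i$ has finite rank, then $\Phi R_n=\sum_i(R_nx_i)\otimes y_i\to0$ in $\|\cdot\|_\cS$. Hence $\limsup\|\Psi R_n\|\le\|\Psi-\Phi\|$ in each of the two norms. Taking the infimum over $\Phi$ gives (b) and the upper bound in (a). The lower bound in (a) holds because $\hat\Psi_{K_n}$ has finite rank.

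Finally, let $\Phi$ be the projection onto $v_1,\dots,v_M$. Then
$$
\|(\hat\Psi_{K_n}-\Psi)X_n^*\|\le\big(\|\hat\Lambda Q_{K_n}\|_\cS+\|\Psi\|_\cL\|R_n\Phi\|_\cL\big)\|X_n^*\|+\|\Psi\|_\cL\|(I-\Phi)X_n^*\|.
$$
The first summand tends to $0$ in probability, and $E\|(I-\Phi)X_n^*\|^2=\sum_{j>M}\lambda_j$. Letting $M\to\infty$ completes the proof.
\end{proof}

Since {\bf (A$_p$)} implies {\bf (A$_4$)} for $p\ge4$, we may assume that $2<p\le4$. For a sequence $V$ of the form \eqref{eq:shift} put
$$
\gamma_q(V,m)=\nu_q\big(V_0-E[V_0\mid\delta_{-m+1},\dots,\delta_0]\big).
$$
The conditional Jensen inequality gives $\gamma_q(V,m)\le\nu_q(V_0-V_0^{(m)})$. Hence $\sum_m\gamma_p(X,m)<\infty$. Moreover,
$$
\|x\otimes y-x'\otimes y'\|_\cS\le\|x-x'\|\|y\|+\|x'\|\|y-y'\|,
$$
so the Cauchy--Schwarz inequality shows that $\sum_m\gamma_{p/2}(V,m)<\infty$ for both of the centered sequences $V_i=Z_i$ and $V_i=X_i\otimes X_i-C$. The next lemma applies Gordin's martingale decomposition~\cite{gordin} to them.

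\begin{lem}\label{lem:gordin}
Let $V$ be one of these two sequences.
\begin{enumerate}
\item[(i)] If $2<p<4$, then $\|\sum_{i\le n}V_i\|_\cS=o(n^{2/p})$ a.s.
\item[(ii)] If $p=4$, there are random operators $d_0,w_0$ with $\nu_2(d_0)+\nu_2(w_0)<\infty$ such that, for every $N$ and every bounded operator $A$ on $H_1$,
\begin{equation}\label{eq:max}
E\max_{n\le N}\Big\|\sum_{i=1}^nV_iA\Big\|_\cS^2\le12N\sigma_V^2(A),\quad\text{where }\ \sigma_V^2(A)=E\|d_0A\|_\cS^2+E\|w_0A\|_\cS^2.
\end{equation}
If $\sum_kA_kA_k^*\le4I$, then $\sum_k\sigma_V^2(A_k)\le4\sigma_V^2(I)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=p/2$ and $\cF_i=\sigma(\delta_t:t\le i)$. The variable $E[V_m\mid\delta_1,\dots,\delta_m]$ is centered and independent of $\cF_0$, so $\nu_q(E[V_m\mid\cF_0])\le\gamma_q(V,m)$. Thus $w_i=\sum_{m\ge1}E[V_{i+m}\mid\cF_i]$ converges in $L^q$. The variables $d_i=V_i+w_i-w_{i-1}$ are stationary martingale differences in $L^q$, and
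$$
\sum_{i=1}^nV_i=\sum_{i=1}^nd_i+w_0-w_n.
$$
For $q=2$, inequality \eqref{eq:max} follows from Doob's inequality and $\max_{n\le N}\|w_nA\|_\cS^2\le\sum_{n\le N}\|w_nA\|_\cS^2$. The last claim in (ii) follows from $\|BA\|_\cS^2=\mathrm{tr}(BAA^*B^*)$.

For $1<q<2$ we use the Marcinkiewicz--Zygmund truncation $d_i'=d_i\ind\{\|d_i\|_\cS^q\le i\}$, $d_i''=d_i-d_i'$. By Fubini's theorem,
$$
\sum_ii^{-2/q}E\|d_i'\|_\cS^2+\sum_ii^{-1/q}E\|d_i''\|_\cS\le aE\|d_0\|_\cS^q<\infty.
$$
Hence $\sum_ii^{-1/q}(d_i'-E[d_i'\mid\cF_{i-1}])$ is an $L^2$-bounded martingale, and the corresponding series for $d_i''$ converges absolutely. So $\sum_ii^{-1/q}d_i$ converges a.s., and Kronecker's lemma gives $\sum_{i\le n}d_i=o(n^{1/q})$. By the Borel--Cantelli lemma, also $w_n=o(n^{1/q})$ a.s.
\end{proof}

For $2<p<4$ this already gives $\|\hat\Lambda Q_{K_n}\|_\cS\le\|\hat\Lambda\|_\cS/\hat\lambda_{K_n}=o(n^{-\kappa_p})O(n^{\kappa_p})\to0$ a.s., and Lemma~\ref{lem:red} applies.

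From now on let $p=4$. We split the spectrum of $C$ at the threshold. The point is that each fixed eigenvector then contributes a geometric series over the dyadic sample sizes. Fix $c>0$. For $k\ge1$ write $N=2^k$ and $\tau_k=cN^{-1/2}$, and define
$$
\Pi_k=\sum_{\lambda_j<\tau_k}v_j\otimes v_j,\qquad
F_k=\sum_{\lambda_j<\tau_k}\Big(\frac{\lambda_j}{\tau_k}\Big)^{1/2}v_j\otimes v_j,\qquad
G_k=\sum_{\lambda_j\ge\tau_k}\Big(\frac{\tau_k}{\lambda_j}\Big)^{1/2}v_j\otimes v_j.
$$
Then $\|G_k\|_\cL\le1$. Since $\sum_{i\ge0}2^{-i/2}<4$, we have
\begin{equation}\label{eq:FG}
\Pi_kC^{1/2}=\tau_k^{1/2}F_k,\qquad I-\Pi_k=\tau_k^{-1}G_k^2C,\qquad\sum_kF_k^2\le4I,\qquad\sum_kG_k^2\le4I.
\end{equation}
Let $\mathcal I_k$ be the set of pairs $(n,K)$ with $N/2<n\le N$ and $\hat\lambda_K\ge\tau_k$, where $\hat\lambda_K$ is computed from $n$ observations. For such pairs $\|Q_K\|_\cL\le1/\tau_k$.

\begin{lem}\label{lem:high}
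As $k\to\infty$, $\max_{(n,K)\in\mathcal I_k}\|\hat\Lambda(I-\Pi_k)Q_K\|_\cS\to0$ a.s.
\end{lem}

\begin{proof}
By \eqref{eq:FG} and $\hat CQ_K=\hat P_K$,
$$
\hat\Lambda(I-\Pi_k)Q_K=\tau_k^{-1}\hat\Lambda G_k\big(G_k\hat P_K+G_k(C-\hat C)Q_K\big).
$$
The Hilbert--Schmidt norm of this operator is at most
$$
\tau_k^{-1}\|\hat\Lambda G_k\|_\cS\big(1+\tau_k^{-1}\|(\hat C-C)G_k\|_\cS\big).
$$
Each of $\tau_k^{-1}\|\hat\Lambda G_k\|_\cS$ and $\tau_k^{-1}\|(\hat C-C)G_k\|_\cS$ is bounded by $2c^{-1}N^{-1/2}\max_{n\le N}\|\sum_{i\le n}V_iG_k\|_\cS$, with the appropriate $V$. By Lemma~\ref{lem:gordin}(ii) and \eqref{eq:FG}, the second moments of these bounds are summable over $k$. Hence the bounds tend to $0$ a.s.
\end{proof}

For the lower part of the spectrum we need the following estimate. Its difficulty is that $S_n$ and $X_j$ are dependent and that only four moments are available. We decouple them by resampling the innovations on which $X_j$ mostly depends. Couplings of this type are used by Wu~\cite{wu} and in \cite{hk10}.

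\begin{lem}\label{lem:key}
As $k\to\infty$,
$$
N^{-3/2}\sum_{j=1}^N\max_{n\le N}\|S_n\Pi_kX_j\|^2\to0\quad\text{a.s.}
$$
\end{lem}

\begin{proof}
For $l\ge0$ consider the window $I_{j,l}=\{j-2^l+1,\dots,j\}$, and put
$$
X_{j,l}=E[X_j\mid\delta_t,\ t\in I_{j,l}],\qquad D_{j,0}=X_{j,0},\qquad D_{j,l}=X_{j,l}-X_{j,l-1}\quad(l\ge1).
$$
Conditional expectations are contractions, so $\gamma_4(X,m')\le2\gamma_4(X,m)$ for $m'\ge m$. Hence $m\gamma_4(X,m)\le2\sum_i\gamma_4(X,i)<\infty$, and therefore
\begin{equation}\label{eq:D}
\nu_4(X_j-X_{j,l})\le a2^{-l},\qquad\nu_4(D_{j,l})\le a2^{-l}.
\end{equation}

Let $Z_i^{j,l}$ and $S_n^{j,l}$ be obtained from $Z_i$ and $S_n$ on replacing $\delta_t$ by $\delta_t'$ for all $t\in I_{j,l}$. The sequence $\{Z_i^{j,l}\}_i$ has the same law as $\{Z_i\}$, and it does not involve $\{\delta_t:t\in I_{j,l}\}$. We claim that
\begin{equation}\label{eq:U}
U_{j,l}=\sup_{s\le t}\Big\|\sum_{i=s}^t(Z_i-Z_i^{j,l})\Big\|_\cS\qquad\text{satisfies}\qquad\nu_2(U_{j,l})\le a2^{l/2}.
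\end{equation}
The terms with $i\le j-2^l$ vanish. The terms with $i\in I_{j,l}$ contribute at most $a2^{l/2}$, by \eqref{eq:max} applied to each of the two sequences. For $i=j+r$ with $r\ge1$, both $Z_i$ and $Z_i^{j,l}$ are at $L^2$-distance $\gamma_2(Z,r)$ from $E[Z_i\mid\delta_{j+1},\dots,\delta_i]$. These terms therefore contribute at most $2\sum_r\gamma_2(Z,r)<\infty$. This proves \eqref{eq:U}.

Now let $L=\lceil k/3\rceil$. Since $X_{j,L}=\sum_{l\le L}D_{j,l}$,
\begin{align*}
S_n\Pi_kX_j={}&S_n\Pi_k(X_j-X_{j,L})+S_n^{j,L}\Pi_kX_{j,L}\\
&+\sum_{l=0}^L(S_n^{j,l}-S_n^{j,L})\Pi_kD_{j,l}+\sum_{l=0}^L(S_n-S_n^{j,l})\Pi_kD_{j,l}.
\end{align*}
For $1\le s\le4$ let $b_{j,s}$ be the maximum over $n\le N$ of the norm of the $s$-th term, and put $T_s(k)=N^{-3/2}\sum_{j\le N}b_{j,s}^2$. It suffices to show that $T_s(k)\to0$ a.s.\ for each $s$.

\emph{First term.} By the Cauchy--Schwarz inequality, \eqref{eq:max} and \eqref{eq:D},
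$$
E\sqrt{T_1(k)}\le N^{-3/4}\,\nu_2\Big(\max_{n\le N}\|S_n\|_\cS\Big)\,N^{1/2}\nu_2(X_0-X_{0,L})\le aN^{1/4}2^{-L}\le aN^{-1/12}.
$$
This is summable over $k$.

\emph{Second term.} The sequence $\{S_n^{j,L}\}_n$ is independent of $X_{j,L}$. Condition on $X_{j,L}=x$ and apply \eqref{eq:max} with $A=v_1\otimes\Pi_kx$. This bounds the conditional expectation of $b_{j,2}^2$ by $12N(E\|d_0\Pi_kx\|^2+E\|w_0\Pi_kx\|^2)$. For a fixed operator $B$, Jensen's inequality and \eqref{eq:FG} give
$$
E\|B\Pi_kX_{j,L}\|^2\le E\|B\Pi_kX_j\|^2=\|B\Pi_kC^{1/2}\|_\cS^2=\tau_k\|BF_k\|_\cS^2.
$$
Integrating over $x$ we obtain $Eb_{j,2}^2\le12N\tau_k\sigma_Z^2(F_k)$. Hence $ET_2(k)\le12c\,\sigma_Z^2(F_k)$, which is summable by Lemma~\ref{lem:gordin}(ii) and \eqref{eq:FG}.

\emph{Third term.} For $l\le L$, neither $S_n^{j,l}$ nor $S_n^{j,L}$ involves $\{\delta_t:t\in I_{j,l}\}$. Thus $\max_{n\le N}\|S_n^{j,l}-S_n^{j,L}\|_\cS$ is independent of $D_{j,l}$, and it is at most $U_{j,l}+U_{j,L}$. By \eqref{eq:D} and \eqref{eq:U},
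$$
\nu_2(b_{j,3})\le\sum_{l=0}^La2^{L/2}2^{-l}\le a2^{L/2}.
$$
Hence $ET_3(k)\le aN^{-1/2}2^L\le aN^{-1/6}$, which is again summable.

\emph{Fourth term.} We have $b_{j,4}\le\xi_j:=\sum_{l\ge0}U_{j,l}\|D_{j,l}\|$. The sequence $\{\xi_j\}$ is stationary and does not depend on $k$. By H\"older's inequality,
$$
\nu_{4/3}(\xi_0)\le\sum_l\nu_2(U_{0,l})\nu_4(D_{0,l})\le a\sum_l2^{-l/2}<\infty.
$$
So $\max_{j\le N}\xi_j^{4/3}=o(N)$ a.s.\ by the Borel--Cantelli lemma, and $\sum_{j\le N}\xi_j^{4/3}=O(N)$ a.s.\ by the ergodic theorem. Therefore
\[
T_4(k)\le\Big(\frac1N\max_{j\le N}\xi_j^{4/3}\Big)^{1/2}\,\frac1N\sum_{j=1}^N\xi_j^{4/3}\to0\quad\text{a.s.}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the case $p=4$ remains. Let $(n,K)\in\mathcal I_k$. Since $Q_K=\hat C^{1/2}Q_K^{3/2}$,
$$
\|\hat\Lambda\Pi_kQ_K\|_\cS^2\le\tau_k^{-3}\|\hat\Lambda\Pi_k\hat C^{1/2}\|_\cS^2
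=\frac1{\tau_k^3n^3}\sum_{j=1}^n\|S_n\Pi_kX_j\|^2
\le\frac8{c^3N^{3/2}}\sum_{j=1}^N\max_{n'\le N}\|S_{n'}\Pi_kX_j\|^2.
$$
Lemmas~\ref{lem:high} and~\ref{lem:key} now give $\max_{(n,K)\in\mathcal I_k}\|\hat\Lambda Q_K\|_\cS\to0$ a.s. Outside a single null set this holds for all $c\in\{1,1/2,1/3,\dots\}$. By \eqref{eq:K}, for almost every outcome there is such a $c$ with $\hat\lambda_{K_n}\ge cn^{-1/2}$ for all large $n$. Then $(n,K_n)\in\mathcal I_k$ for $k=\lceil\log_2n\rceil$. Hence $\|\hat\Lambda Q_{K_n}\|_\cS\to0$ a.s., and Lemma~\ref{lem:red} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

Statement (i) forces $p>2$, so it implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii). We show that (iii) fails whenever (i) does.

Let $\{e_j\}$ be an orthonormal basis of $H_1$ and let $u\in H_2$ be a unit vector. Each observation is built from an independent copy of $(J,\eta,\eta')$. Here $\eta$ and $\eta'$ are fair signs, $J\in\{0,1,2,\dots\}$ is a label, and the three are independent. Probability not assigned below goes to $J=0$, in which case $X=0$ and $\varepsilon=0$. In each example $C$ is injective and $\hat C$ is diagonal in the basis $\{e_j\}$. Writing $\hat c_j=\ip{\hat Ce_j}{e_j}$, we therefore have $\hat\Psi_{B_n}e_j=\hat\Delta e_j/\hat c_j$ whenever $\hat c_j\ge1/m_n$.

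\emph{Case 1: $m_n\le M$ for infinitely many $n$.} Take $P(J=j)=2^{-j}$, $X=(2M)^{-1/2}\eta e_J$, $\varepsilon=0$ and $\Psi=e_1\otimes u$. Then $\hat\lambda_1\le1/(2M)$, so $\hat\Psi_{B_n}=0$ for all these $n$.

\emph{Case 2: $2\le p\le4$ and $m_n/n^{1-2/p}$ is unbounded.} Choose increasing $n_k\ge2^k$ such that $(n_k^{1-2/p}/m_{n_k})^{p/2}\le2^{-k}$, and put $x_k=(n_k/m_{n_k})^{1/2}$. Take $P(J=k)=1/n_k$, $X=\eta x_Je_J$, $\varepsilon=\eta'x_Ju$ and $\Psi=0$. Then
$$
E\|X\|^p=E\|\varepsilon\|^p=\sum_kx_k^p/n_k\le1.
$$
With probability $(1-1/n_k)^{n_k-1}\ge e^{-1}$, the label $k$ occurs exactly once among the first $n=n_k$ observations. In that case $\hat c_k=1/m_n$ and $\|\hat\Psi_{B_n}e_k\|=1$.

\emph{Case 3: $p>4$ and $m_n/\sqrt n$ is unbounded.} Choose increasing $n_k$ such that $t_k=\lceil n_k/m_{n_k}\rceil$ satisfies $8t_k^2/n_k\le2^{-k}$. Partition the positive integers into blocks of sizes $t_1,t_2,\dots$, and let $P(J=j)=8t_k/n_k$ for $j$ in the $k$-th block. Take $X=\eta e_J$, $\varepsilon=\eta'u$ and $\Psi=0$. These variables are bounded.

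Fix $k$, and write $n=n_k$ and $t=t_k$. For $j$ in the $k$-th block, let $N_j$ be the number of occurrences of the label $j$. If $N_j\ge t$, then $\hat c_j\ge1/m_n$ and $\hat\Psi_{B_n}e_j=\bar\eta_ju$. Given the labels, $\bar\eta_j$ is the mean of $N_j$ independent signs. As $\hat\Psi_{B_n}$ takes values in the span of $u$,
$$
\|\hat\Psi_{B_n}\|_\cL^2\ge V:=\sum_j\bar\eta_j^2\,\ind\{N_j\ge t\},
$$
where the sum runs over the $k$-th block. The count $N_j$ is binomial with mean $8t$, so $P(t\le N_j\le15t)\ge1/2$ by Chebyshev's inequality. Also $E[\bar\eta_j^2\mid N_j]=1/N_j$ and $E[\bar\eta_j^4\mid N_j]\le3/N_j^2$. Hence $EV\ge1/30$ and, by Minkowski's inequality, $EV^2\le3$. The Paley--Zygmund inequality gives $P(V\ge1/60)\ge1/10800$ for every $k$.\qed

\subsection{Proof of Theorem~\ref{thm:md}}

Let $\chi_k=\ind\{\|X_k\|>k^{1/4}\}$ and $s_n=n^{-1}\sum_{k\le n}\|\varepsilon_k\|^2\chi_k$. For every $M$, the ergodic theorem gives
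$$
\limsup_n(r_n+s_n)\le E\big[(\|X_0\|^2+\|\varepsilon_0\|^2)\ind\{\|X_0\|>M\}\big]\quad\text{a.s.}
$$
Thus $r_n\to0$ and $s_n\to0$ a.s. In particular $\rho_n=\max(1/m_n,\sqrt{r_n})\to0$, and so $K_n\to\infty$ a.s.

The variable $(1-\chi_k)Z_k$ is $\cG_{k+1}$-measurable and has conditional mean zero given $\cG_k$. Moreover, $E\|(1-\chi_k)Z_k\|_\cS^2\le k^{1/2}E\|\varepsilon_0\|^2$. So $\sum_kk^{-4/5}(1-\chi_k)Z_k$ is an $L^2$-bounded martingale, and Kronecker's lemma gives $\sum_{k\le n}(1-\chi_k)Z_k=o(n^{4/5})$ a.s. By the Cauchy--Schwarz inequality, $n^{-1}\sum_{k\le n}\chi_k\|Z_k\|_\cS\le\sqrt{r_ns_n}$. Therefore
$$
\|\hat\Lambda Q_{K_n}\|_\cS\le\frac{\|\hat\Lambda\|_\cS}{\rho_n}\le m_n\,o(n^{-1/5})+\sqrt{s_n}\to0\quad\text{a.s.},
$$
and Lemma~\ref{lem:red} applies.\qed

\subsection{Proof of Theorem~\ref{thm:no}}

Let $\{e_j\}$ and $u$ be as above, and put $\pi_j=2^{-j-1}$. In (a) and (b) the observations are $(X_t,Y_t)=\eta_t(x_t,y_t)$, where the $\eta_t$ are i.i.d.\ fair signs, independent of everything else. The pair $(x_t,y_t)$ is determined by a type, which is drawn independently at each time $t$. Every model contains, for each $j\ge1$, the basic type $(e_j,0)$ with probability $\pi_j$. Additional types are specified below, and the remaining probability is put on $(0,0)$.

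In all these models $C$ is diagonal and injective. If $\Delta=E[X_0\otimes Y_0]$ equals $\Psi C$, then $\varepsilon_t=Y_t-\Psi(X_t)$ is orthogonal to $X_t$. Because of the signs $\eta_t$, all variables are centered and $\{\varepsilon_t\}$ is white noise.

\begin{proof}[Proof of (a)]
For $l\ge1$ let $j(l)=\lceil l/2\rceil$. The $l$-th additional type has a probability $q_l\in(0,2^{-l-1}]$, still to be chosen, and equals
$$
(\pi_{j(l)}/q_l)^{1/2}\,\big(e_{j(l)},\ 2(-1)^{l+1}u\big).
$$
It adds $\pi_{j(l)}$ to the eigenvalue of $C$ at $e_{j(l)}$, adds $2(-1)^{l+1}\pi_{j(l)}u$ to $\Delta e_{j(l)}$, and adds $4\pi_{j(l)}$ to $E\|Y_0\|^2$. None of these quantities depends on $q_l$.

Let $P_l$ be the model with the additional types $1,\dots,l$, and let $P_\infty$ be the model with all of them. These models are i.i.d.\ with finite second moments. The contributions to $\Delta$ cancel in pairs. Hence $\Psi=e_{j(l)}\otimes u$ under $P_l$ for odd $l$, while $\Psi=0$ under $P_\infty$.

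We choose the $q_l$ inductively, starting from $q_1=1/4$. Let $l$ be odd, with $q_1,\dots,q_l$ already chosen. If the estimator is not weakly consistent under $P_l$, we are done. Otherwise there is an $n_l\ge l$ such that
\begin{equation}\label{eq:fool}
P_l(\|\tilde\Psi_{n_l}\|_\cL\ge1/2)\ge3/4.
\end{equation}
We then require that $q_i\le2^{-i-1}/n_l$ for all $i>l$. Each $q_i$ is subject to finitely many such constraints. The laws of the first $n_l$ observations under $P_l$ and $P_\infty$ differ in total variation by at most $n_l\sum_{i>l}q_i\le1/4$. If the induction never stops, then $P_\infty(\|\tilde\Psi_{n_l}\|_\cL\ge1/2)\ge1/2$ for all odd $l$, although $\Psi=0$ under $P_\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
We shall choose indices $j_1<j_2<\cdots$ and numbers $q_l\in(0,1)$. For each $l$ let $\{s_{l,t}\}_t$ be the stationary sequence of signs which, at each time, is replaced by a fresh fair sign with probability $q_l$ and otherwise keeps its value. These sequences are independent of each other and of the types. The $l$-th additional type has probability $\pi_{j_l}$, and at time $t$ it equals $(e_{j_l},2s_{l,t}u)$.

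Let $P_\infty$ be the model with all additional types. Let $P_l$ be the model with the types $1,\dots,l$ only, in which $s_{l,t}$ is replaced by the constant $1$. Note that $P_l$ depends only on $j_1,\dots,j_l$ and $q_1,\dots,q_{l-1}$. Since $Es_{i,t}=0$, we have $\Psi=0$ under $P_\infty$ and $\Psi=e_{j_l}\otimes u$ under $P_l$.

Each of these models is bounded and of the form \eqref{eq:shift}, with $\delta_t$ collecting the random choices made at time $t$. It is therefore ergodic, and $\theta_p(m)\le2\gamma_p(W,m)\to0$ by martingale convergence.

Start with $j_1=1$. Given $P_l$, either the estimator fails under $P_l$, or \eqref{eq:fool} holds for some $n_l\ge l$. In the second case put $q_l=1/(2n_l)$, and choose $j_{l+1}>j_l$ with $n_l\sum_{j\ge j_{l+1}}\pi_j\le1/4$. Suppose that the induction never stops. Under $P_\infty$ the event $\{s_{l,1}=\dots=s_{l,n_l}=1\}$ has probability at least $\frac12(1-q_l)^{n_l}\ge\frac14$. Conditionally on this event, the law of the first $n_l$ observations is within $1/4$ in total variation of their law under $P_l$. Hence $P_\infty(\|\tilde\Psi_{n_l}\|_\cL\ge1/2)\ge1/8$ for all $l$, although $\Psi=0$.
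\end{proof}

\begin{proof}[Proof of (c)]
Let $\{u_j\}$ be orthonormal in $H_2$. Take $X_t=\eta_te_{J_t}$ with i.i.d.\ labels, $P(J_t=j)=2^{-j}$, and let $\varepsilon_t=0$. For a sequence $\omega$ of signs put $\Psi_\omega=\sum_j\omega_je_j\otimes u_j$. This is an isometry, so $\|\Psi_\omega\|_\ess=1$.

Draw the $\omega_j$ as i.i.d.\ fair signs, independently of the regressors. Given the first $n$ observations, the infinitely many $\omega_j$ with $j\notin\{J_1,\dots,J_n\}$ are still independent fair signs. Almost surely one of them satisfies $\omega_j\ip{\tilde\Psi_ne_j}{u_j}\le0$, and then
$$
\|\tilde\Psi_n-\Psi_\omega\|_\cL\ge|\ip{\tilde\Psi_ne_j}{u_j}-\omega_j|\ge1.
$$
By Fubini's theorem there is a fixed $\omega$ for which this holds a.s.\ for all $n$.
\end{proof}

\end{document}
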